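\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof that Online Importance Sampling\\ is Adversarially Robust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online importance sampling keeps each arriving item with probability proportional to its share of the weight seen so far, and never revisits the decision. Kenneth-Mordoch and Sapir [2025] proved that it tracks the total weight within $1\pm\eps$, with probability $1-\delta$, even against an adaptive adversary. It suffices to amplify the probabilities by $a=O(\eps^{-2}\log\frac{\log\Delta}{\eps\delta})$, where $\Delta$ bounds the growth of the total. Their proof passes to an auxiliary game, builds a stopped martingale for each of $O(\eps^{-1}\log\Delta)$ scales, and applies Freedman's inequality to each one.

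We prove this theorem in about half a page, using one potential function, the convexity of the exponential, and Markov's inequality. For $a\ge 8\eps^{-2}$, the proof bounds the failure probability by $3e^{-\eps^2a/8}\ln\Delta$. We also give short derivations of the resulting robust streaming algorithms for hypergraph cut sparsification and $\ell_p$ subspace embedding.
\end{abstract}

\section{Introduction}

A streaming algorithm reads a long sequence of items once and can remember only a few of them. One of the simplest designs is \emph{online sampling}: toss a coin for each item as it arrives, and either store the item for good or forget it. In \emph{importance} sampling, the coin is biased according to how much the item contributes relative to its predecessors. This method yields small summaries of graphs and matrices~\cite{AG09,CMP16}.

The classical analyses treat the stream as fixed before any coin is tossed. An \emph{adaptive adversary} instead watches the algorithm and chooses each item in response, and an algorithm that remains correct against it is called \emph{adversarially robust}; see~\cite{BJWY22} and the survey~\cite{WZ26}. Ben-Eliezer and Yogev~\cite{BY20} studied the robustness of uniform sampling. For importance sampling, the cost of robustness is measured in terms of a bound $\Delta$ on the ratio between the total weight and the first item. Braverman et al.~\cite{BHM21} paid a factor polynomial in such a bound, and Jiang, Peng and Weinstein~\cite{JPW23} reduced it to a logarithmic factor for $\ell_2$ subspace embedding.

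Kenneth-Mordoch and Sapir~\cite{KS25} brought the cost down to $\log\log\Delta$. Their main theorem \cite[Theorem 2.2]{KS25}, on which all their applications rest, concerns a stream of non-negative numbers. It says that amplifying the sampling probabilities by $O(\eps^{-2}\log\frac{\log\Delta}{\eps\delta})$ preserves every prefix sum within $1\pm\eps$, with probability $1-\delta$. This holds even though the probabilities are computed from the sample itself.

Our contribution is a simpler proof of that theorem, restated below as Theorem~\ref{thm:main}. The algorithm, the adversary and the hypotheses are unchanged, and we show that amplification
\[
8\eps^{-2}\max\Big\{1,\ \ln\frac{3\ln\Delta}{\delta}\Big\}
\]
suffices. The entire proof is in Section~\ref{sec:proof}. It cites no concentration inequality, does not divide the stream into scales, and takes no union bound. The later sections rederive the applications from it, without using any lemma of~\cite{KS25}.

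\paragraph{Closest work.}
Goranci, Kyng, Probst Gutenberg, Zhao and Z\"ocklein~\cite{GKG26} recently proved that online leverage-score sampling is robust. (They also report an independent proof of their result, which we have not seen.) They normalize the error by the current input, and control it with an exponential potential that may drift upward. Both ideas are used here, and our recursion~\eqref{eq:recursion} is the scalar case of theirs. Their potential is charged a fixed amount per item. In one dimension this gives amplification $O(\eps^{-2}\log\frac m\delta)$ for $m$ items, which does not imply the theorem of~\cite{KS25}: for $m$ unit items, that theorem asks for $\log\log m$. The step we add is a convexity inequality that charges each item only its share of the current total.

\subsection{Hypergraph Cut Sparsification}

A hyperedge $e\subseteq V$ \emph{crosses} a cut $X\subseteq V$ if it meets both $X$ and $V\setminus X$. The value of the cut is the total weight of the hyperedges crossing it. A \emph{$(1\pm\eps)$-cut sparsifier} is a reweighted subhypergraph that preserves every cut value within $1\pm\eps$. In the next two theorems, the input is an adaptive stream of $m\ge4$ unweighted hyperedges on $n\ge2$ vertices. In all applications $\eps\in(0,\frac12]$, and $\tO(x)$ stands for $O(x\polylog x)$. Throughout, $\log$ is to base $2$.

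\begin{theorem}\label{thm:hyper-stream}
There is a streaming algorithm that, with probability at least $1-2^{-n}$, maintains a $(1\pm\eps)$-cut sparsifier at all times and stores $O\big(\eps^{-2}n\log n\cdot\log^3\frac{n\log m}{\eps}\big)$ hyperedges.
\end{theorem}

For $m\le 2^n$, as in~\cite{KS25}, the bound is $\tO(\eps^{-2}n)$. This recovers \cite[Theorem 1.2]{KS25}. The algorithm is built on an online one, which recovers \cite[Theorem 1.3]{KS25}.

\begin{theorem}\label{thm:hyper-online}
There is an online sampling algorithm that, with probability at least $1-2^{-n}$, maintains a $(1\pm\eps)$-cut sparsifier at all times and keeps $O(\eps^{-2}n(n+\log\log m)\log m)$ hyperedges.
\end{theorem}

\subsection{\texorpdfstring{$\ell_p$}{lp} Subspace Embedding}

Fix $p>0$; hidden constants may depend on it. A \emph{$(1\pm\eps)$-embedding} of a matrix $A\in\R^{n\times d}$ is a matrix $\tilde A$ of rescaled rows of $A$ with $\|\tilde Ax\|_p^p\in(1\pm\eps)\|Ax\|_p^p$ for all $x$. In the next two theorems, the $n\ge\max\{d,4\}$ rows arrive in an adaptive stream and have integer entries of magnitude $\poly(n)$. Write $A_t$ for the first $t$ rows. The \emph{online condition number} is the largest singular value of $A$ divided by the smallest nonzero singular value of any $A_t$. As in~\cite{KS25}, an upper bound $\kappa$ on it is known in advance.

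\begin{theorem}\label{thm:lp-stream}
There is a streaming algorithm that, with probability $1-1/\poly(n)$, maintains a $(1\pm\eps)$-embedding of $A_t$ for all $t$ and stores $\tO\big(\eps^{-2}d^{\max(1,p/2)}(\log\log(n\kappa))^3\big)$ rows.
\end{theorem}

This recovers \cite[Theorem 1.4]{KS25}. It too is built on an online algorithm.

\begin{theorem}\label{thm:lp-online}
For $\delta\in(0,1)$, there is an online sampling algorithm that, with probability at least $1-\delta$, maintains a $(1\pm\eps)$-embedding of $A_t$ for all $t$ and keeps
\[
O\Big(\eps^{-2}\big(d\log\tfrac{n\kappa}{\eps}+\log\tfrac1\delta\big)\cdot(d\log(n\kappa))^{\max(1,p/2)}\Big)
\]
rows.
\end{theorem}

This last application falls short of \cite[Theorem 1.5]{KS25}, which has $d\log\frac\kappa\eps+\log\log n$ in place of $d\log\frac{n\kappa}\eps$. The bounds agree when $\kappa/\eps\ge n^{\Omega(1)}$. The loss arises in the net argument, where we compare $\ell_p$ norms with singular values, and it does not affect the other theorems.

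\subsection{Organization}
Section~\ref{sec:overview} states the main theorem, explains the idea, and sets up the tools for applying it. Section~\ref{sec:proof} proves the main theorem. Sections~\ref{sec:hyper} and~\ref{sec:lp} treat hypergraphs and subspace embeddings.

\section{Technical Overview}\label{sec:overview}

\subsection{Self-Weighted Sampling}

We begin with the one-dimensional process of~\cite{KS25}.

\begin{definition}[Self-Weighted Importance Sampling]\label{def:sampling}
Let $a>1$ be the amplification parameter. Items $x_1>0$ and $x_2,\dots,x_m\ge0$ arrive one at a time. Item $x_t$ is assigned a probability $p_t$ with
\[
\min\Big\{1,\ \frac{a\,x_t}{x_t+\tilde S_{t-1}}\Big\}\le p_t\le1 .
\]
A fresh coin then sets $\tilde x_t=x_t/p_t$ with probability $p_t$, and $\tilde x_t=0$ otherwise. Here $\tilde S_t=\sum_{i\le t}\tilde x_i$ is the estimate of $S_t=\sum_{i\le t}x_i$.
\end{definition}

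In an adaptive stream, both $x_t$ and $p_t$ may depend arbitrarily on everything that precedes the $t$-th coin, including any private randomness of the adversary.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\eps\in(0,1)$, $\Delta>1$ and $a\ge8\eps^{-2}$. For every adaptive stream with $S_m\le\Delta x_1$,
\[
\Pr\big[\exists t\in[m]:\ |\tilde S_t-S_t|>\eps S_t\big]\le 3e^{-\eps^2a/8}\ln\Delta .
\]
In particular, for $\delta\in(0,1)$ and $a\ge 8\eps^{-2}\max\{1,\ln\frac{3\ln\Delta}{\delta}\}$, with probability at least $1-\delta$ we have $\tilde S_t\in(1\pm\eps)S_t$ for all $t\in[m]$.
\end{theorem}

\paragraph{The obstacle.}
The error $\tilde S_t-S_t$ is a martingale, but the adversary controls the tolerance $\eps S_t$. An exponential-moment bound therefore cannot be tuned to it in advance. The remedy in~\cite{JPW23,KS25} is to try every scale. Specifically, \cite{KS25} reduces the problem to a game whose probabilities refer to the true sum. It then defines a truncated virtual stream for each power of $1+\eps$, applies Freedman's inequality~\cite{Fre75} to each, and takes a union bound. One can trim this argument by using powers of $2$, which also removes the $1/\eps$ inside the logarithm. The family of stopped processes, Freedman's inequality and the union bound all remain.

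\paragraph{The relative error is an average.}
The relative error has the fixed tolerance $\eps$, so there is no scale to guess. An item that makes up a fraction $\gamma$ of the current total affects it in two ways. It shrinks the old error $D$ to $(1-\gamma)D$, and it adds noise of variance $O(\gamma/a)$. In an exponential moment, these effects combine into the exponent $(1-\gamma)\lambda D+\gamma v$, where $\lambda$ and $v$ are constants. This is a convex combination, so the moment grows by at most $\gamma e^v$. However the adversary plays, the fractions $\gamma$ after the first item sum to at most $\ln\Delta$.

The remaining ingredients are standard. The hyperbolic-cosine potential goes back to Spencer~\cite{Spe77}, and drift bounds on exponential moments to Hajek~\cite{Haj82}; see also~\cite{CMZ23} for contractive recursions. The estimate for a single coin is the usual first step in proving Bernstein's inequality. Freezing the stream at the first failure is also done in~\cite{KS25}.

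\paragraph{Many queries.}
The applications preserve many sums at once, through the coreset formulation of~\cite{KS25}. Each element $u$ has a cost $c(u,q)\ge0$ for every query $q\in Q$, and a set $W$ with weights $w_u$ has cost $C(W,q)=\sum_{u\in W}w_u\,c(u,q)$. An \emph{$\eps$-coreset} of $W$ is a reweighted subset that preserves every $C(W,q)$ within $1\pm\eps$. Given a stream $u_1,\dots,u_m$, let $W_t$ be its first $t$ elements with unit weights, and let $\tilde W_t$ be the weighted sample at time $t$.

\begin{definition}[$a$-Sampler]\label{def:sampler}
The importance of $u_t$ is
\[
s_t=\sup_{q\in Q}\frac{c(u_t,q)}{c(u_t,q)+C(\tilde W_{t-1},q)},\qquad\text{where }0/0=0 .
\]
An \emph{$a$-sampler} is any process that chooses $p_t$ with $\min\{1,as_t\}\le p_t\le\min\{1,4as_t\}$, and uses a fresh coin to keep $u_t$ with probability $p_t$, at weight $1/p_t$.
\end{definition}

\begin{corollary}\label{cor:queries}
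Let $\eps,\delta\in(0,1)$ and $L\ge1$. Fix a finite nonempty $Q'\subseteq Q$ such that $c(u,q)\in\{0\}\cup[1,L]$ for all $u$ and all $q\in Q'$. Let $a\ge8\eps^{-2}\ln\frac{3|Q'|\ln(3mL)}{\delta}$. Then on any adaptive stream, with probability at least $1-\delta$, an $a$-sampler satisfies $C(\tilde W_t,q)\in(1\pm\eps)C(W_t,q)$ for all $t$ and all $q\in Q'$.
\end{corollary}

\begin{proof}
Fix $q\in Q'$ and put $x_t=c(u_t,q)$. Both costs vanish until the first positive $x_t$ arrives. Conditioned on the history up to that arrival, the rest of the process obeys Definition~\ref{def:sampling}, and its total is at most $mL$ times its first item. Theorem~\ref{thm:main} with $\Delta=3mL$ bounds the failure probability by $\delta/|Q'|$. Now sum over $Q'$.
\end{proof}

\subsection{Combining Sampling with Merge-and-Reduce}

To save space, one can feed the sample to merge-and-reduce and compute importances from the resulting summary. This construction is due to~\cite{CWZ23,CWXZ25}, and \cite{KS25} applied it to adaptive streams. The factor $4$ in Definition~\ref{def:sampler} leaves room for the approximate importances. As in the theorems of~\cite{KS25}, we count stored elements and claim no bound on running time.

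\begin{lemma}\label{lem:wrapper}
Let $\eps\le\frac12$ and $h\ge2$. Suppose that on any adaptive stream, with probability at least $1-\delta$, every $a$-sampler maintains an $\eps$-coreset and keeps at most $h$ elements. Suppose also that every weighted set has an $\eta$-coreset of size at most $K$, where $\eta=\eps/(2\log h)$ and $K\ge1$. Then there is a streaming algorithm that, on any adaptive stream and with probability at least $1-\delta$, maintains a $3\eps$-coreset and stores $O(K\log h)$ elements.
\end{lemma}

\begin{proof}
Each kept element, with its weight, forms a set of level $0$. Whenever two sets have the same level $j$, replace them by one set of level $j+1$: an $\eta$-coreset of their union of size at most $K$, chosen by a fixed rule. Output the union $B_t$ of the stored sets.

A set of level $j$ represents $2^j$ kept elements. While at most $h$ elements have been kept, all levels are therefore at most $\log h$, and $O(K\log h)$ elements are stored. Moreover, $B_t$ is an $\eps$-coreset of $\tilde W_t$, because $(1+\eta)^{\log h}\le1+\eps$ and $(1-\eta)^{\log h}\ge1-\eps$. The importance $\hat s_t$ computed from $B_{t-1}$ in place of $\tilde W_{t-1}$ thus lies in $[s_t/2,2s_t]$. The algorithm uses $p_t=\min\{1,2a\hat s_t\}$, which Definition~\ref{def:sampler} permits.

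If more than $h$ elements are kept, the algorithm aborts; for the analysis, let it continue with $p_t=\min\{1,as_t\}$. The whole process is then an $a$-sampler. So with probability at least $1-\delta$, it never aborts and each $\tilde W_t$ is an $\eps$-coreset of $W_t$. In that case each $B_t$ is a $3\eps$-coreset of $W_t$.
\end{proof}

\section{Importance Sampling Against an Adaptive Adversary}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the relative error, the share of the new item, and the new noise by
\[
D_t=\frac{\tilde S_t-S_t}{S_t},\qquad \gamma_t=\frac{x_t}{S_t},\qquad \xi_t=\frac{\tilde x_t-x_t}{S_t}.
\]
Since $p_1=1$, we have $D_1=0$. Since $S_{t-1}/S_t=1-\gamma_t$, for $t\ge2$ we have
\begin{equation}\label{eq:recursion}
D_t=(1-\gamma_t)D_{t-1}+\xi_t .
\end{equation}
Once $|D_t|>\eps$, replace all later items by $0$. This preserves the hypothesis $S_m\le\Delta x_1$ and the probability of failure, and failure now means $|D_m|>\eps$.

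Fix $t\ge2$, and let $\E_t$ denote expectation conditioned on everything before the $t$-th coin, including $x_t$ and $p_t$. If $x_t=0$ or $p_t=1$, then $\xi_t=0$. Otherwise no failure has occurred yet, so $x_t+\tilde S_{t-1}\le2S_t$ and hence $p_t\ge a\gamma_t/2$. Also $|\xi_t|\le\gamma_t/p_t$ and $\E_t\xi_t^2\le\gamma_t^2/p_t$. In either case,
\[
\E_t\xi_t=0,\qquad |\xi_t|\le 2/a,\qquad \E_t\xi_t^2\le 2\gamma_t/a .
\]
Put $\lambda=\eps a/4$ and $v=2\lambda^2/a=\eps^2a/8\ge1$. Then $|\lambda\xi_t|\le1$, and the inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives $\E_te^{\pm\lambda\xi_t}\le1+\gamma_tv\le e^{\gamma_tv}$. By~\eqref{eq:recursion} and the convexity of the exponential,
\[
\E_t\,e^{\pm\lambda D_t}
\ \le\ e^{(1-\gamma_t)(\pm\lambda D_{t-1})+\gamma_tv}
\ \le\ (1-\gamma_t)\,e^{\pm\lambda D_{t-1}}+\gamma_te^v .
\]
Averaging the two signs yields $\E_t\cosh(\lambda D_t)\le\cosh(\lambda D_{t-1})+\gamma_te^v$.

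Now $\gamma_t\le-\ln(1-\gamma_t)=\ln(S_t/S_{t-1})$, so $\sum_{t=2}^m\gamma_t\le\ln\Delta$ in every execution. Taking expectations and summing over $t$,
\[
\E\big[\cosh(\lambda D_m)-1\big]\le e^v\ln\Delta .
\]
The quantity in brackets is non-negative. On failure $|\lambda D_m|>\lambda\eps=2v$, so it exceeds $\frac12e^{2v}-1\ge\frac13e^{2v}$, where we used $e^{2v}\ge e^2>6$. By Markov's inequality, failure has probability at most $3e^{-v}\ln\Delta$.
\end{proof}

\section{Application: Hypergraph Cut Sparsification}\label{sec:hyper}

Take the $2^n$ cuts as queries, with $c(e,X)=1$ if $e$ crosses $X$ and $c(e,X)=0$ otherwise. An $\eps$-coreset is then a $(1\pm\eps)$-cut sparsifier. A hyperedge that crosses no cut is never kept. Every other hyperedge $e_t$ has importance $s_t=1/k_t$, where
\[
k_t=1+\min\{C(\tilde W_{t-1},X):\ e_t\text{ crosses }X\}.
\]

\begin{lemma}[Correctness]\label{lem:hyper-correct}
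For a suitable $a=O(\eps^{-2}(n+\log\log m))$, every $a$-sampler maintains a $(1\pm\eps)$-cut sparsifier at all times with probability at least $1-2^{-n}$.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:queries} with $Q'=Q$, $L=1$ and $\delta=2^{-n}$.
\end{proof}

\begin{lemma}[Size]\label{lem:hyper-size}
On the event of Lemma~\ref{lem:hyper-correct}, the sampler keeps $O(an\log m)$ hyperedges.
\end{lemma}

The proof adapts the cut-removal argument of Bencz\'ur and Karger~\cite{BK96}, which Ahn and Guha~\cite{AG09} used in the online setting. It needs neither the hyperedge strengths nor the $k$-cuts used in~\cite{KS25}.

\begin{proof}
Fix $k\ge1$, and let $F$ be the set of kept hyperedges $e_t$ with $k\le k_t<2k$. Each has weight $1/p_t\ge k/(4a)$. Take the latest hyperedge $e_t\in F$ and a cut $X$ attaining the minimum in $k_t$. All other members of $F$ belong to $\tilde W_{t-1}$, where $X$ has value less than $2k$. Hence at most $8a$ of them cross $X$.

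Delete these hyperedges and $e_t$ from $F$. No remaining member crosses $X$, so the connected component of $(V,F)$ that contained $e_t$ splits. Repeat until $F$ is empty. The number of components can grow at most $n-1$ times, so originally $|F|\le(8a+1)(n-1)$.

On the event of Lemma~\ref{lem:hyper-correct}, we have $1\le k_t<2m$ for all $t$. Summing over the powers of two $k<2m$ proves the lemma.
\end{proof}

The two lemmas, with $p_t=\min\{1,as_t\}$, prove Theorem~\ref{thm:hyper-online}. The streaming version also needs an offline sparsifier.

\begin{fact}[{\cite[Theorem 1]{CKN20}}]\label{fact:ckn}
For $\eta\in(0,1)$, every weighted hypergraph on $n$ vertices has a $(1\pm\eta)$-cut sparsifier with $O(\eta^{-2}n\log n)$ hyperedges.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:hyper-stream}]
Apply Lemma~\ref{lem:wrapper} with accuracy $\eps/3$. By Lemmas~\ref{lem:hyper-correct} and~\ref{lem:hyper-size}, we may take $\delta=2^{-n}$ and $\log h=O(\log\frac{n\log m}{\eps})$. By Fact~\ref{fact:ckn}, we may take $K=O(\eps^{-2}n\log n\cdot\log^2h)$.
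\end{proof}

\section{Application: Subspace Embedding}\label{sec:lp}

The elements are now the rows $u_1,\dots,u_n$ of $A$, the queries are the vectors $x\in\R^d$, and $c(u,x)=|u^\top x|^p$. The sample at time $t$ is the matrix $\tilde A_t$ with a row $p_i^{-1/p}u_i$ for each kept $u_i$, and an $\eps$-coreset is a $(1\pm\eps)$-embedding. Put $\nu=n^{|1/p-1/2|}$. Every vector $z$ with at most $n$ coordinates satisfies
\begin{equation}\label{eq:norms}
\nu^{-1}\|z\|_2\le\|z\|_p\le\nu\|z\|_2 .
\end{equation}
We use two facts about a fixed matrix, both of which are also used in~\cite{KS25}.

\begin{fact}[\cite{WY23}]\label{fact:sens}
Let $B$ be a real matrix with $d$ columns, at most $n$ rows $b_i$, prefixes $B_i$, and online condition number at most $\kappa'$. Then
\[
\sum_i\ \sup_{x:\,B_ix\ne0}\frac{|b_i^\top x|^p}{\|B_ix\|_p^p}=O\big((d\log(n\kappa'))^{\max(1,p/2)}\big).
\]
\end{fact}

\begin{fact}[\cite{CP15,MMWY22,WY23}]\label{fact:offline}
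For $\eta\in(0,\frac12]$, every real matrix with $d$ columns has a $(1\pm\eta)$-embedding with $O(\eta^{-2}d^{\max(1,p/2)}\polylog(d/\eta))$ rows.
\end{fact}

Theorem~\ref{thm:lp-online} follows from the next two lemmas, with $p_t=\min\{1,as_t\}$.

\begin{lemma}[Correctness]\label{lem:lp-correct}
For a suitable $a=O(\eps^{-2}(d\log\frac{n\kappa}\eps+\log\frac1\delta))$, every $a$-sampler maintains a $(1\pm\eps)$-embedding at all times with probability at least $1-\delta$.
\end{lemma}

\begin{lemma}[Size]\label{lem:lp-size}
On the event of Lemma~\ref{lem:lp-correct}, the sampler keeps $O\big(a\,(d\log(n\kappa))^{\max(1,p/2)}\big)$ rows.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:lp-correct} (Correctness)}

Like~\cite{BHM21,JPW23,KS25}, we use a fixed net. We take it to consist of integer vectors, so that every nonzero cost is at least $1$ and no ridge term is needed. Let
\[
r=\min\{1,p\},\qquad R=\big\lceil\nu^2\kappa\,(d/\eps)^{1/r}\big\rceil,\qquad Q'=\Z^d\cap[-R,R]^d .
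\]
Then $\log|Q'|=O(d\log\frac{n\kappa}\eps)$, and Corollary~\ref{cor:queries} applies with $L=(dR\poly(n))^p$. So with probability at least $1-\delta$, all queries in $Q'$ are preserved within $1\pm\eps$ at all times. Assume this event and fix $t$.

Write $N(x)=\|A_tx\|_p^r$ and $\tilde N(x)=\|\tilde A_tx\|_p^r$. Both functions are even, subadditive and homogeneous of degree $r$. Since $r/p\le1$, we have $\tilde N\in(1\pm\eps)N$ on $Q'$. Both matrices vanish on the kernel of $A_t$, so it suffices to consider $x$ in the row space of $A_t$ with $\|x\|_2=R$. By~\eqref{eq:norms} and the definition of $\kappa$, each standard basis vector $e_j$ satisfies
\[
N(e_j)\le(\nu^2\kappa/R)^r\,N(x)\le(\eps/d)\,N(x).
\]
Round the coordinates of $x$ toward zero to obtain $y\in Q'$. As $\|x-y\|_\infty\le1$ and each $e_j\in Q'$,
\[
N(x-y)\le\sum_jN(e_j)\le\eps N(x),\qquad
\tilde N(x-y)\le\sum_j\tilde N(e_j)\le2\eps N(x).
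\]
In particular $N(y)\le2N(x)$, and therefore
\[
|\tilde N(x)-N(x)|\le\tilde N(x-y)+\eps N(y)+N(x-y)\le5\eps N(x).
\]
Raising to the power $p/r$ gives $\|\tilde A_tx\|_p^p\in(1\pm O(\eps))\|A_tx\|_p^p$. Dividing $\eps$ at the outset by a constant that depends on $p$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:lp-size} (Size)}

We apply Fact~\ref{fact:sens} to the sample $B=\tilde A_n$ itself. Each prefix $\tilde A_t$ has the same kernel as $A_t$, and by~\eqref{eq:norms} the norms $\|\tilde A_tx\|_2$ and $\|A_tx\|_2$ agree within a factor $2^{1/p}\nu^2$. So $B$ has online condition number at most $4^{1/p}\nu^4\kappa=\poly(n)\cdot\kappa$.

A kept row $u_t$ contributes to the sum in Fact~\ref{fact:sens} the term
\[
\sup_x\frac{|u_t^\top x|^p}{|u_t^\top x|^p+p_t\|\tilde A_{t-1}x\|_p^p}
=\frac{s_t}{s_t+p_t(1-s_t)}\ge\frac1{1+4a},
\]
since $p_t\le4as_t$. Hence the number of kept rows is at most $1+4a$ times that sum. \qed

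\subsection{From Online to Streaming}

\begin{proof}[Proof of Theorem~\ref{thm:lp-stream}]
Apply Lemma~\ref{lem:wrapper} with accuracy $\eps/3$ and $\delta=1/\poly(n)$. By Lemmas~\ref{lem:lp-correct} and~\ref{lem:lp-size}, we may take $\log h=O(\log\frac d\eps+\log\log(n\kappa))$. By Fact~\ref{fact:offline}, the number of stored rows is
\[
O\Big(\eps^{-2}d^{\max(1,p/2)}\log^3h\cdot\polylog\tfrac{d\log h}{\eps}\Big)
=\tO\big(\eps^{-2}d^{\max(1,p/2)}(\log\log(n\kappa))^3\big). \qedhere
\]
\end{proof}

\end{document}
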